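\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Proposition \ref{prop:twists}}
\newtheorem*{introC}{Theorem \ref{thm:criterion}}
\newtheorem*{introD}{Corollary \ref{cor:smith-toda}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pic}{\mathrm{Pic}}
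\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\title[Representation spheres and the telescopic Picard group]{Representation spheres for the cyclotomic tower and the telescopic Picard group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Localization at Morava $K$-theory gives a homomorphism from the Picard group of the $T(n)$-local category to that of the $K(n)$-local category. The telescope conjecture would have made it an isomorphism, and the failure of the conjecture leaves open whether the two groups differ. We prove that they do. At height $2$ for $p\geq 5$, and at height $3$ for $p\geq 7$, the kernel is not finitely generated, even topologically. The new invertible spectra come from twisting the cyclotomic extensions of the sphere by representation spheres of cyclic groups. At every height, the fiber of cyclotomic completion is a colimit of double desuspensions of these twists. If the twists were trivial, this would force a form of $2$-periodicity on the known counterexamples to the telescope conjecture. We rule that out by exhibiting a gap in their homotopy groups.
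\end{abstract}

\subjclass[2020]{55P42; 55P60; 55P91; 19D55}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chromatic homotopy theory offers two candidates for the stable homotopy theory of a single height, and this paper is about the difference between their invertible objects. Fix a prime $p$ and a height $n$. The first candidate is the category of spectra local with respect to Morava $K$-theory $K(n)$. It is governed by the Morava stabilizer group and is open to calculation. The second is the category of spectra local with respect to the telescope $T(n)$ of a $v_n$-self map. It records the $v_n$-periodic families in the homotopy groups of finite complexes, and much less is known about it. Burklund, Hahn, Levy and Schlank \cite{BHLS} showed that the two categories differ whenever $n\geq 2$.

Both categories are symmetric monoidal, and localization gives a homomorphism of Picard groups
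\begin{equation}\label{eq:compare}
\Pic_{T(n)}\longrightarrow \Pic_{K(n)}.
\end{equation}
The study of the target began with Hopkins, Mahowald and Sadofsky \cite{HMS}. When $p$ is large with respect to $n\geq 2$, it is isomorphic to $\ZZ_p^2\times\ZZ/(2p^n-2)$. At height $2$ this is due to Hopkins, and in general it follows from work of Pstr\k{a}gowski \cite{Pst} and Barthel, Schlank, Stapleton and Weinstein \cite{BSSW}. Work on the source has concentrated on lifting known elements. Carmeli, Schlank and Yanovski \cite{CSY} lifted a cyclic subgroup of order $p-1$, and Keidar \cite{Keidar} constructed, for odd $p$, a subgroup $\ZZ_p\times\ZZ/(2p^n-2)$.

Two basic questions remain. Is an invertible $T(n)$-local spectrum determined by its $K(n)$-localization? And does $\Pic_{T(n)}$ satisfy the finiteness that Hopkins asked about for $\Pic_{K(n)}$? The results of \cite{BHLS} do not answer these directly, since the functor $L_{K(n)}$ could kill many objects and still be injective on invertible ones. We show that both answers are negative. We know of no earlier example of a non-trivial element in the kernel of \eqref{eq:compare}.

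\begin{introA}
Let $n=2$ and $p\geq 5$, or let $n=3$ and $p\geq 7$. Then the kernel of $\Pic_{T(n)}\to\Pic_{K(n)}$ is not finitely generated. Neither this kernel nor $\Pic_{T(n)}$ is topologically finitely generated.
\end{introA}

The meaning of the last sentence is given in Definition \ref{def:picW}.

Our method comes from the work of Beaudry, Goerss, Hopkins and Stojanoska on dualizing spheres \cite{BGHS}. They assemble a sphere with an action of a $p$-adic analytic group from a tower of open subgroups, and they give a linear model for it using the tori $(\RR\otimes L)/p^jL$ of a lattice $L$. They then twist the Galois extension $L_{K(n)}S^0\to E_n$ by representation spheres to get invertible modules, and recognize an exotic element of $\Pic_{K(n)}$ by the shift it produces on a spectrum whose homotopy is understood.

We apply these ideas to the group $\ZZ_p$, with the cyclotomic tower of \cite{CSY} in place of $E_n$. This is a sequence of $C_{p^j}$-Galois extensions $A_j$ of the $T(n)$-local sphere. The torus $\RR/p^j\ZZ$ is the unit circle in a faithful complex character $\xi_j$ of $C_{p^j}$, and we set
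\[
P_j=(A_j\wedge S^{2-\xi_j})^{hC_{p^j}}.
\]
In the $K(n)$-local category the tower satisfies hyperdescent, so that $B\ZZ_p$ behaves like a circle, and an oriented sphere bundle over a circle is trivial. In the $T(n)$-local category hyperdescent fails \cite{BHLS}. The error is a spectrum $J$, the fiber of the map from the sphere to its cyclotomic completion, and it is built entirely from the twists.

\begin{introB}
Let $p$ be odd and $n\geq 1$. Each $P_j$ is invertible and lies in the kernel of \eqref{eq:compare}. For every $m\geq 1$ there is an equivalence
\[
J\simeq\hocolim_j\Sigma^{-2m}P_j^{\wedge m}.
\]
\end{introB}

The left side of this formula does not depend on $m$. If the $P_j$ were trivial, then for any spectrum $M$ a single homotopy group of $J\wedge M$ would be computed from the homotopy of $M$ in any one of an infinite progression of degrees. This is the source of the following criterion.

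\begin{introC}
Let $p$ be odd, let $W$ be a finite complex of type $n$, and let $M$ be a $T(n)$-local spectrum which is not cyclotomically complete. Suppose there are integers $g$ and $e$, with $e$ prime to $p$, such that
\[
\pi_k(W\wedge M)=0\qquad\text{for } k\equiv g+1,\ g+2 \pmod{2e}.
\]
Then for each $r\geq 0$ we have $P_j^{\wedge p^r}\wedge W\not\simeq L_{T(n)}W$ for all large $j$.
\end{introC}

To apply this we take $M$ to be one of the counterexamples of \cite{BHLS} and $W$ to be the Smith--Toda complex $V(n-1)$. The required gap is Theorem \ref{thm:gap}. Its proof uses only the first differential in the spectral sequences of Ausoni and Rognes \cite{AR} at height $2$, and of Angelini-Knoll, Ausoni, Culver, H\"oning and Rognes \cite{AACHR} at height $3$. As a by-product we find that these Smith--Toda complexes have many telescopic forms.

\begin{introD}
For $n$ and $p$ as in Theorem \ref{thm:main}, there are infinitely many inequivalent compact $T(n)$-local spectra whose $K(n)$-localization is $L_{K(n)}V(n-1)$.
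\end{introD}

\begin{rem}
The construction and the criterion hold at all heights, but we verify the hypothesis of the criterion only in the cases listed in Theorem \ref{thm:main}. We expect \eqref{eq:compare} to have a large kernel for all $n\geq 2$ and all $p$. We do not prove this.
\end{rem}

\subsection*{Organization of the paper}
Section \ref{sec:tower} reviews the cyclotomic tower and the spectrum $J$. Section \ref{sec:twists} constructs the spectra $P_j$, and Section \ref{sec:detect} proves the criterion along with a periodicity statement for each individual $P_j$. Section \ref{sec:gap} is a calculation in topological cyclic homology and can be read independently of the others. Section \ref{sec:examples} puts the pieces together.

\section{Basics on the cyclotomic tower}\label{sec:tower}

The material in this section is taken from \cite{CSY} and \cite{BCSY}. We include the short proofs.

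\begin{notation}
The prime $p$ is odd throughout. In Sections \ref{sec:tower}--\ref{sec:detect} we work in the category $\Sp_{T(n)}$ of $T(n)$-local spectra, so all smash products and colimits are localized. We write $\one$ for the unit, and we do not distinguish a finite complex from its localization.

If $W$ is finite of type $n$, then $W$ is compact in $\Sp_{T(n)}$. The functor $\pi_*(W\wedge -)$ commutes with filtered colimits and vanishes only on the zero object.
\end{notation}

Carmeli, Schlank and Yanovski \cite{CSY} construct a compatible system of faithful $(\ZZ/p^j)^\times$-Galois extensions $\one[\omega_{p^j}]$ of $\one$. Let $\one[\omega_{p^\infty}]$ be their colimit. A $T(n)$-local spectrum is \emph{cyclotomically complete} if it is Bousfield local with respect to $\one[\omega_{p^\infty}]$. Put
\[
A_j=\one[\omega_{p^{j+1}}]^{h\FF_p^\times},\qquad A_\infty=\hocolim_j A_j.
\]
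Then $A_j$ is a faithful Galois extension of $\one$ with group $C_{p^j}$. Since $\one[\omega_{p^\infty}]\simeq A_\infty\wedge\one[\omega_p]$ and $\one[\omega_p]$ is faithful, the spectra $A_\infty$ and $\one[\omega_{p^\infty}]$ have the same Bousfield class.

Choose a topological generator $\gamma$ of $1+p\ZZ_p$. This gives compatible actions of $\ZZ$ on all the $A_j$. The homotopy fixed points for such an action are the fiber of $\gamma-1$, so they commute with colimits and with smash products.

\begin{defn}
Let $J$ be the fiber of the unit map $\one\to A_\infty^{h\ZZ}$.
\end{defn}

\begin{lem}\label{lem:J}
The spectrum $J$ has the following properties.
\begin{enumerate}
\item $J\wedge A_\infty\simeq 0$, and $J^{\wedge m}\simeq J$ for all $m\geq 1$.
\item $K(n)_*J=0$.
\item If $J\wedge M\simeq 0$, then $M$ is cyclotomically complete.
\end{enumerate}
\end{lem}

\begin{proof}
The Galois condition identifies $A_\infty\wedge A_j$ with the $A_\infty$-valued functions on $C_{p^j}$. Hence the cofiber of $A_\infty\to A_\infty\wedge A_j^{h\ZZ}$ is $\Sigma^{-1}A_\infty$, and increasing $j$ by one induces multiplication by $p$ on this cofiber. The $T(n)$-local colimit is zero, so $J\wedge A_\infty\simeq 0$. It follows that $J\wedge A_\infty^{h\ZZ}\simeq 0$, and therefore $J\wedge J\to J$ is an equivalence. This proves (1).

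By faithfulness each ring $K(n)_*A_j$ is non-zero, so $K(n)_*A_\infty\neq 0$. Now (2) follows from (1) and the K\"unneth isomorphism.

In (3), the spectrum $M$ is the fiber of a self map of the $A_\infty$-module $A_\infty\wedge M$, so it is $A_\infty$-local.
\end{proof}

\section{A sequence of invertible spectra}\label{sec:twists}

We now twist the tower by representation spheres.

\begin{rem}[{\bf Twisting a Galois extension}]\label{rem:twisting}
Write $C=C_{p^j}$. Since $A_j$ is dualizable and faithful, smashing with it is conservative and preserves limits. Galois descent therefore identifies $\Sp_{T(n)}$ with the category of $A_j$-modules having a semilinear action of $C$. For a spectrum $X$ with an action of $C$, put
\[
\Phi_j(X)=(A_j\wedge X)^{hC}.
\]
The functor $\Phi_j$ is base change followed by the descent equivalence. So it is symmetric monoidal and preserves colimits, and there is an equivalence of semilinear $A_j$-modules
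\begin{equation}\label{eq:descent}
A_j\wedge\Phi_j(X)\simeq A_j\wedge X.
\end{equation}
Here $C$ acts only through $A_j$ on the left, and diagonally on the right. Applied to representation spheres, $\Phi_j$ is the analog for $A_j$ of the $J$-homomorphism used in \cite{BGHS}.
\end{rem}

Let $\xi_j$ be the representation of $C_{p^j}$ on $\CC$ in which $\gamma$ acts by $e^{2\pi i/p^j}$.

\begin{defn}
Define $L_j=\Phi_j(S^{-\xi_j})$ and $P_j=\Sigma^2L_j$. The \emph{Euler class} $a_j\colon L_j\to\one$ is obtained by applying $\Phi_j$ to the dual of the inclusion $S^0\to S^{\xi_j}$.
\end{defn}

\begin{prop}\label{prop:twists}
Each $P_j$ is invertible and $L_{K(n)}P_j\simeq L_{K(n)}S^0$. For every $m\geq 1$ there is an equivalence
\[
J\simeq\hocolim_j\Sigma^{-2m}P_j^{\wedge m}.
\]
\end{prop}

\begin{proof}
Invertibility holds because $\Phi_j$ is symmetric monoidal.

A rotation of the plane is homotopic to the identity, so the restriction of $S^{2-\xi_j}$ along $\ZZ\to C_{p^j}$ is equivalent to $S^0$ with the trivial action. By \eqref{eq:descent} we get a $\ZZ$-equivariant equivalence of $A_j$-modules $A_j\wedge P_j\simeq A_j$. Extend scalars to $A_\infty$ and take homotopy fixed points to obtain
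\[
A_\infty^{h\ZZ}\wedge P_j\simeq A_\infty^{h\ZZ}.
\]
By part (2) of Lemma \ref{lem:J}, the $K(n)$-localization of $A_\infty^{h\ZZ}$ is $L_{K(n)}S^0$. Hence $L_{K(n)}P_j\simeq L_{K(n)}S^0$.

For the last statement, dualize the cofiber sequence $S(\xi_j)_+\to S^0\to S^{\xi_j}$ and apply $\Phi_j$. The unit circle $S(\xi_j)$ is $\RR/p^j\ZZ$ with $\gamma$ acting as translation by $1$. Therefore
\[
F(S(\xi_j)_+,A_j)^{hC_{p^j}}\simeq F(\RR_+,A_j)^{h\ZZ}\simeq A_j^{h\ZZ},
\]
and we have a cofiber sequence
\[
L_j\xrightarrow{\ a_j\ }\one\longrightarrow A_j^{h\ZZ}
\]
whose second map is the unit. The maps $A_j\to A_{j+1}$ thus induce maps $L_j\to L_{j+1}$ with colimit $J$. The diagonal is cofinal in $\NN^m$, so $J^{\wedge m}\simeq\hocolim_j L_j^{\wedge m}$. Now use part (1) of Lemma \ref{lem:J}.
\end{proof}

\section{Detecting the twists: some theory}\label{sec:detect}

We compare invertible spectra by smashing them with a finite complex.

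\begin{defn}\label{def:picW}
For a finite complex $W$ of type $n$, let $\Pic(W)\subseteq\Pic_{T(n)}$ be the subgroup of those $P$ for which $P\wedge W\simeq W$. A subgroup $G\subseteq\Pic_{T(n)}$ is \emph{topologically finitely generated} if it has a finitely generated subgroup which maps onto $G/(G\cap\Pic(W))$ for every $W$.
\end{defn}

The first result is a form of James periodicity. It bounds the order of a single twist.

\begin{lem}\label{lem:james}
For each $W$ and each $j$, there is an $r$ such that $P_j^{\wedge p^r}\in\Pic(W)$.
\end{lem}

\begin{proof}
We drop $j$ from the notation. The space $S^{\infty\xi}$ is contractible and $\Phi$ preserves colimits, so
\begin{equation}\label{eq:invert-a}
\one[a^{-1}]=\hocolim_i L^{\wedge -i}\simeq 0.
\end{equation}
As $W$ is compact, $W\wedge a^N$ is null for some $N\geq 1$.

Let $B_i=\Phi(F(S(i\xi)_+,S^0))$. This is a commutative algebra and is the cofiber of $a^i$. The reduced complex $K$-theory of the lens space $S(2N\xi)/C_{p^j}$ is a finite $p$-group. Hence the bundle associated to $p^r\xi$ is stably trivial over this space for some $r$. Put $Q=P^{\wedge p^r}$. The trivialization shows that $Q\wedge B_{2N}$ is a free $B_{2N}$-module of rank one. Let $w\colon\one\to Q\wedge B_N$ be the image of a generator. It generates $Q\wedge B_N$ freely over $B_N$.

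Since $w$ lifts to $Q\wedge B_{2N}$, its boundary $\one\to\Sigma Q\wedge L^{\wedge N}$ factors through
\[
a^N\colon\Sigma Q\wedge L^{\wedge 2N}\longrightarrow\Sigma Q\wedge L^{\wedge N}.
\]
This map becomes null after smashing with $W$. So $W\wedge w$ lifts to a map $f\colon W\to W\wedge Q$.

The map $f\wedge B_N$ is the $B_N$-linear extension of $W\wedge w$, so it is an equivalence. Thus $a^N$ acts invertibly on the cofiber of $f$, and that cofiber is zero by \eqref{eq:invert-a}.
\end{proof}

The next result shows that the exponent $r$ cannot be chosen independently of $j$.

\begin{thm}\label{thm:criterion}
Let $W$ be a finite complex of type $n$, and let $M$ be a $T(n)$-local spectrum which is not cyclotomically complete. Suppose there are integers $g$ and $e$, with $e$ prime to $p$, such that
\[
\pi_k(W\wedge M)=0\qquad\text{for } k\equiv g+1,\ g+2 \pmod{2e}.
\]
Then for each $r\geq 0$ we have $P_j^{\wedge p^r}\notin\Pic(W)$ for all large $j$.
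\end{thm}

\begin{proof}
By part (3) of Lemma \ref{lem:J} we have $J\wedge M\not\simeq 0$. Choose $d$ with $\pi_d(J\wedge W\wedge M)\neq 0$. One of $g+1$ and $g+2$ has the parity of $d$, and $p$ is invertible modulo $e$. So there is a positive multiple $m$ of $p^r$ with $d+2m\equiv g+1$ or $g+2$ modulo $2e$. For this $m$,
\[
\pi_{d+2m}(W\wedge M)=0.
\]
On the other hand, Proposition \ref{prop:twists} gives
\[
0\neq\pi_d(J\wedge W\wedge M)\cong\colim_j\pi_{d+2m}(P_j^{\wedge m}\wedge W\wedge M).
\]
The groups in a sequence with non-zero colimit are non-zero from some point on. Hence $P_j^{\wedge m}\wedge W\not\simeq W$ for all large $j$. Since $\Pic(W)$ is a subgroup and $p^r$ divides $m$, the result follows.
\end{proof}

\section{A gap in topological cyclic homology}\label{sec:gap}

The goal of this section is Theorem \ref{thm:gap}. We follow the approach of Hahn, Raksit and Wilson \cite{HRW}, and calculate modulo $v_n$ before dealing with $v_n$-multiples. At height $2$ and $p\geq 7$, the $v_2$-periodic groups in question are computed completely in \cite{BHLS}. We need much less, and the argument below treats both heights at once.

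\begin{notation}\label{not:cases}
From now on we are in one of the following two cases.
\begin{enumerate}
\item $n=2$, $p\geq 5$, and $R=\ell$ is the connective Adams summand.
\item $n=3$, $p\geq 7$, and $R$ is the $E_3$-form of $BP\langle 2\rangle$ of Hahn and Wilson \cite{HW}.
\end{enumerate}
In this section spectra are implicitly $p$-complete, but are not $T(n)$-localized.

Put $q=p^n$ and $V=V(n-1)$. At these primes $V$ is a homotopy associative and commutative ring spectrum, and there is a class $v\in\pi_{2q-2}V$ realizing $v_n$. Let $F=V(n)$ be the cofiber of multiplication by $v$.

We write $X=\THH(R)$, $\TT$ for the circle group, and $R^{B\ZZ}$ for the homotopy fixed points of the trivial action of $\ZZ$ on $R$. Finally, set
\[
g=2(p+p^2+\cdots+p^{n-1}),\qquad b=g+2q-n.
\]
\end{notation}

We use the following results. They are proved in \cite{AR} for $n=2$ and in \cite{AACHR} for $n=3$.

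\begin{thm}\label{thm:AR}
\begin{enumerate}
\item There is an isomorphism $V_*X\cong\Lambda(\lambda_1,\dots,\lambda_n)\otimes\FF_p[\mu]$, where $|\lambda_i|=2p^i-1$ and $|\mu|=2q$.
\item The Frobenius $\varphi\colon V_*X\to V_*X^{tC_p}$ is the localization inverting $\mu$.
\item Let $C=\TT$, or $C=C_{p^j}$ with $j\geq 1$. Write $H^*(BC,\FF_p)$ as $\FF_p[t]$ or $\Lambda(u)\otimes\FF_p[t]$ respectively, where $t$ and $u$ have total degrees $-2$ and $-1$. In the homotopy fixed point and Tate spectral sequences for $V_*X^{hC}$ and $V_*X^{tC}$, the classes $\lambda_i$ and $t\mu$ are infinite cycles, and $t\mu$ detects $v$ up to a unit. The first non-zero differential is $d_{2p}$. It satisfies $d_{2p}(u)=0$ and, up to a unit,
\[
d_{2p}(t)=t^{p+1}\lambda_1.
\]
\end{enumerate}
\end{thm}

Note that $b$ is the degree of $\lambda_1\cdots\lambda_n$.

\subsection{The spectral sequences modulo $v$}
For $1\leq m\leq\infty$, with the conventions $C_\infty=\TT$ and $p\cdot\infty=\infty$, let
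\[
H_m=F\wedge X^{hC_m},\qquad T_m=F\wedge X^{tC_m}.
\]
There is a canonical map $\can\colon H_m\to T_m$. There is also a map $\varphi\colon H_m\to T_{pm}$, obtained from the Frobenius and the equivalence $(X^{tC_p})^{hC_m}\simeq X^{tC_{pm}}$ of \cite[\S II.4]{NS}. We compute $\pi_*H_m$ and $\pi_*T_m$ with the spectral sequences of the Postnikov tower of $F\wedge X$, and call the part coming from $F_aX$ the \emph{row} $a$.

\begin{lem}\label{lem:ss}
\begin{enumerate}
\item In each total degree, the $E_3$-terms of these spectral sequences lie in a finite range of rows which is independent of $m$.
\item If $k=g+1$ or $k=g+2$, then $\pi_kH_m=0$ and $\pi_{k+1}T_m=0$.
\item If $k>b$, then $\can$ is zero on $\pi_kH_m$, and $\varphi\colon\pi_kH_m\to\pi_kT_{pm}$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The class $v$ is detected in positive filtration, so it acts as zero on $V_*X$. Hence
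\[
F_*X\cong V_*X\{1,\epsilon\},\qquad |\epsilon|=2q-1.
\]
Suppose first that $m$ is finite and prime to $p$. Then $H_m\simeq F\wedge X$ and $T_m\simeq 0$. Every non-zero homotopy group of $H_m$ lies in a degree
\begin{equation}\label{eq:sparse}
k\equiv -s\pmod{2p}\qquad\text{with } 0\leq s\leq n+1.
\end{equation}

In the remaining cases we may replace a finite group $C_m$ by its $p$-Sylow subgroup. Omit $u$ from the formulas below if $m=\infty$. Since $t\mu$ detects $v$, we have $d_2(\epsilon y)=t\mu y$ up to a unit. The element $t\mu$ is not a zero divisor, so the two $E_3$-terms are
\[
\Lambda(u,\lambda_1,\dots,\lambda_n)\otimes\FF_p[t,\mu]/(t\mu)
\quad\text{and}\quad
\Lambda(u,\lambda_1,\dots,\lambda_n)\otimes\FF_p[t^{\pm1}].
\]
This proves (1). In particular the spectral sequences converge strongly.

These $E_3$-terms are quotients of the corresponding terms for $V$, by way of the map $V\to F$. So the next differential is the one induced by part (3) of Theorem \ref{thm:AR}. Up to a unit it sends $t^i$ to $it^{i+p}\lambda_1$. It sends $\mu^i$ to a multiple of $t^p\mu^i\lambda_1$, which is zero for $i\geq 1$. Thus $E_{2p+1}$ for $T_m$ is
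\[
\Lambda(u,\lambda_1,\dots,\lambda_n)\otimes\FF_p[t^{\pm p}],
\]
and $E_{2p+1}$ for $H_m$ is the direct sum of
\[
\Lambda(u,\lambda_1,\dots,\lambda_n)\otimes\FF_p[t^p,\mu]/(t^p\mu)
\]
and the exceptional summand
\begin{equation}\label{eq:exceptional}
\Lambda(u,\lambda_2,\dots,\lambda_n)\otimes\FF_p\{t^i\lambda_1\mid 0<i<p\}.
\end{equation}

Apart from \eqref{eq:exceptional}, all of these classes have degrees of the form \eqref{eq:sparse}. The integers $g+1$, $g+2$ and $g+3$ are congruent to $1$, $2$ and $3$ modulo $2p$. They are not of the form \eqref{eq:sparse}, because $2p>n+4$. A monomial in \eqref{eq:exceptional} which does not contain $\lambda_n$ has degree less than $g$. One which does contain $\lambda_n$ has degree at least $2q-1>g+2$. This proves (2).

For (3), an element of $\pi_kH_m$ lifts to the homotopy fixed points of the cover $\tau_{\geq k}(F\wedge X)$. Its image under $\can$ is therefore filtered by the rows $a\geq k$. The Tate $E_3$-term vanishes in the rows $a>b$, so this image is zero when $k>b$.

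Finally, by part (2) of Theorem \ref{thm:AR}, the map $V_*\varphi$ is injective with cokernel in degrees at most $b-2q$. So the fiber of $V\wedge\varphi$ has homotopy in degrees at most $b-2q-1$, and the fiber of $F\wedge\varphi$ has homotopy in degrees at most $b-2$. Taking homotopy fixed points preserves this upper bound. Hence $\varphi\colon\pi_kH_m\to\pi_kT_{pm}$ is an isomorphism for $k\geq b$.
\end{proof}

\subsection{Cochains on the circle}
We next express $\TC(R^{B\ZZ})$ in terms of the $H_m$ and $T_m$. A description using continuous functions on $\ZZ_p$ is given in \cite{BHLS}. For our purposes it is quicker to use the weight decomposition of a cyclic bar construction, in the manner of Speirs \cite{Speirs}.

\begin{lem}\label{lem:circle}
There is an equivalence of cyclotomic spectra
\[
\THH(R^{B\ZZ})\simeq X\vee Y,\qquad Y=\Sigma^{-1}\bigvee_{1\leq m<\infty}X\wedge(\TT/C_m)_+ .
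\]
The Frobenius of $Y$ takes the $m$th summand to the $pm$th. It is the smash product of the Frobenius of $X$ with the homeomorphism $\TT/C_m\cong\TT/C_{pm}$.
\end{lem}

\begin{proof}
Write $S$ for the sphere spectrum. Since $R^{B\ZZ}\simeq R\wedge S^{B\ZZ}$ and $\THH$ is symmetric monoidal, it is enough to prove the analogous statement with $S$ in place of $R$.

Let $S[x]=\Sigma^\infty_+\NN$. This is the free $E_1$-ring on a class of degree zero. The perfect $S[x]$-modules which vanish after inverting $x$ are generated by $S=S[x]/x$. The map $S[x]\to\Sigma^\infty_+\ZZ$ sending $1+x$ to the generator of $\ZZ$ is the localization inverting $1+x$, and $1+x$ is invertible on $S$. Therefore
\[
\mathrm{End}_{S[x]}(S)\simeq\mathrm{End}_{\Sigma^\infty_+\ZZ}(S)\simeq S^{B\ZZ}.
\]
The localization theorem for $\THH$ \cite{BM} now gives a cofiber sequence of cyclotomic spectra
\[
\THH(S^{B\ZZ})\longrightarrow\Sigma^\infty_+B^{\mathrm{cy}}\NN\longrightarrow\Sigma^\infty_+B^{\mathrm{cy}}\ZZ .
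\]

Both cyclic bar constructions split by weight, and the Frobenius multiplies weights by $p$ in the stated way \cite[\S IV.3]{NS}. The second map is an equivalence in positive weights. In weight zero it is the inclusion of a point in the circle of constant loops. In weight $-m<0$ its source is zero and its target is $\Sigma^\infty_+\TT/C_m$. Taking the fiber gives the result.
\end{proof}

\begin{prop}\label{prop:fiber}
The spectrum $F\wedge\TC(R^{B\ZZ})$ is the wedge of the fibers of the two maps
\[
\varphi-\can\colon H_\infty\longrightarrow T_\infty,
\qquad
\varphi-\can\colon\bigvee_{m<\infty}H_m\longrightarrow\bigvee_{m<\infty}T_m .
\]
\end{prop}

\begin{proof}
For a bounded below cyclotomic spectrum $Z$, the spectrum $\TC(Z)$ is the fiber of $\varphi-\can\colon Z^{h\TT}\to Z^{t\TT}$ \cite{NS}. For $Z=X$ this gives the first map.

For the $m$th summand of $Y$, the Wirthm\"uller isomorphism gives
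\[
\big(\Sigma^{-1}X\wedge(\TT/C_m)_+\big)^{h\TT}\simeq X^{hC_m},\qquad
\big(\Sigma^{-1}X\wedge(\TT/C_m)_+\big)^{t\TT}\simeq X^{tC_m}.
\]
By Lemma \ref{lem:circle}, the Frobenius induces the map $\varphi\colon H_m\to T_{pm}$. It remains to show that the natural maps
\begin{equation}\label{eq:interchange}
\bigvee_m H_m\longrightarrow F\wedge Y^{h\TT},\qquad \bigvee_m T_m\longrightarrow F\wedge Y^{t\TT}
\end{equation}
are equivalences.

Filter $F\wedge Y$ using the Postnikov tower of $F\wedge X$. The connectivity of the terms tends to infinity, so the induced filtrations on homotopy fixed points and Tate spectra are complete. Each layer is a wedge of spectra with a common upper bound on their homotopy groups, and both constructions commute with such wedges. Thus the spectral sequence for each target in \eqref{eq:interchange} is the direct sum of the spectral sequences for the summands of the source.

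By part (1) of Lemma \ref{lem:ss}, this direct sum has only finitely many non-zero rows in each total degree from $E_3$ on. It therefore converges strongly. So each map in \eqref{eq:interchange} gives, in each degree, a map of finitely filtered groups which is an isomorphism on associated graded groups.
\end{proof}

We can now exhibit the gap.

\begin{thm}\label{thm:gap}
We have $V_k\TC(R^{B\ZZ})=0$ whenever $k\equiv g+1$ or $g+2$ modulo $2q-2$.
\end{thm}

\begin{proof}
Let $k$ be as in the statement. We first show that $F_k\TC(R^{B\ZZ})=0$. There are three cases.

If $k=g+1$ or $k=g+2$, this follows from Proposition \ref{prop:fiber} and part (2) of Lemma \ref{lem:ss}.

If $k>g+2$, then $k\geq g+2q-1>b$, since $n\geq 2$. Recall that $T_m\simeq 0$ unless $p$ divides $m$. By part (3) of Lemma \ref{lem:ss}, both maps of Proposition \ref{prop:fiber} are then isomorphisms on $\pi_k$ and on $\pi_{k+1}$.

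If $k<g+1$, then $k\leq g+4-2q<-2$. By Lemma \ref{lem:circle}, $\THH(R^{B\ZZ})$ is $(-1)$-connective. The $p$-complete topological cyclic homology of a connective cyclotomic spectrum is $(-1)$-connective \cite[\S 2]{CMM}. So $\TC(R^{B\ZZ})$ is $(-2)$-connective, and the group vanishes here too.

It follows that
\[
v\colon V_{k-(2q-2)}\TC(R^{B\ZZ})\longrightarrow V_k\TC(R^{B\ZZ})
\]
is onto for every $k$ in the two residue classes. These groups vanish for $k<-2$, so they vanish for all such $k$ by induction.
\end{proof}

\section{The telescopic Picard group: examples from $K$-theory}\label{sec:examples}

We keep the hypotheses of Notation \ref{not:cases}. Let $\ZZ$ act on $R$ by Adams operations. For $R=\ell$ the generator acts by $\psi^{1+p}$, and for $R=BP\langle 2\rangle$ the action is the one constructed in \cite{BHLS}.

We need two theorems of Burklund, Hahn, Levy and Schlank. The first is the form in which they disprove the telescope conjecture, and it rests on the cyclotomic redshift theorem of \cite{BMCSY}. The second is their asymptotic constancy theorem.

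\begin{thm}[\cite{BHLS}]\label{thm:BHLS}
Let $W$ be a finite complex of type $n$ with a $v_n$-self map $v$. The following hold for all sufficiently large $i$.
\begin{enumerate}
\item The spectrum $L_{T(n)}\TC(R^{hp^i\ZZ})\simeq L_{T(n)}K(R^{hp^i\ZZ})$ is not cyclotomically complete.
\item There is an isomorphism of graded abelian groups
\[
v^{-1}W_*\TC(R^{hp^i\ZZ})\cong v^{-1}W_*\TC(R^{B\ZZ}).
\]
\end{enumerate}
\end{thm}

Part (2) compares only homotopy groups, and not the spectra themselves. This is enough for us, because the hypothesis of Theorem \ref{thm:criterion} asks only that certain groups vanish.

\begin{prop}\label{prop:unbounded}
The images of the $P_j$ generate an infinite $p$-torsion subgroup of $\Pic_{T(n)}/\Pic(V)$, and their orders tend to infinity with $j$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:james}, each image has $p$-power order. Choose $i$ as in Theorem \ref{thm:BHLS} for $W=V$, and let $M=L_{T(n)}\TC(R^{hp^i\ZZ})$. Then $M$ is not cyclotomically complete, and
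\[
\pi_k(V\wedge M)\cong v^{-1}V_k\TC(R^{hp^i\ZZ})\cong v^{-1}V_k\TC(R^{B\ZZ}).
\]
The degree of $v$ is $2q-2$. So by Theorem \ref{thm:gap} this group is zero for $k\equiv g+1$ or $g+2$ modulo $2q-2$. Now apply Theorem \ref{thm:criterion} with $e=q-1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n=2$ and $p\geq 5$, or let $n=3$ and $p\geq 7$. Then the kernel of $\Pic_{T(n)}\to\Pic_{K(n)}$ is not finitely generated. Neither this kernel nor $\Pic_{T(n)}$ is topologically finitely generated.
\end{thm}

\begin{proof}
Let $G$ be either the kernel or all of $\Pic_{T(n)}$. By Proposition \ref{prop:twists}, $G$ contains every $P_j$. By Proposition \ref{prop:unbounded}, the abelian group $G/(G\cap\Pic(V))$ has an infinite torsion subgroup, so it is not finitely generated. Both statements follow.
\end{proof}

\begin{cor}\label{cor:smith-toda}
For $n$ and $p$ as in Theorem \ref{thm:main}, there are infinitely many inequivalent compact $T(n)$-local spectra whose $K(n)$-localization is $L_{K(n)}V(n-1)$.
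\end{cor}

\begin{proof}
Each spectrum $P_j\wedge V$ is compact, since $P_j$ is invertible. Its $K(n)$-localization is $L_{K(n)}V$ by Proposition \ref{prop:twists}. We have $P_j\wedge V\simeq P_{j'}\wedge V$ if and only if $P_j$ and $P_{j'}$ have the same image in $\Pic_{T(n)}/\Pic(V)$. By Proposition \ref{prop:unbounded} there are infinitely many different images.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:twists} shows that each $P_j$ is already trivial after cyclotomic completion. So Theorem \ref{thm:main} also holds with the $K(n)$-local category replaced by the category of cyclotomically complete spectra.

Our argument gives no bound on the first $j$ for which $P_j$ is non-trivial, and it does not decide whether any $P_j$ has infinite order in $\Pic_{T(n)}$. The height enters only in Section \ref{sec:gap}, where we need a Smith--Toda complex. A general finite complex of type $n$ spreads the homotopy groups over too many degrees for our count to leave a gap.
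\end{rem}

\end{document}
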